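\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Homeo}{Homeo}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\renewcommand{\phi}{\varphi}

\title{Dyadic measure algebras have infinite Ramsey degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

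\begin{document}

\maketitle

\begin{abstract}
We prove that the homogeneous dual Ramsey theorem fails for dyadic measure algebras, which answers a question of Kechris, Soki\'c and Todor\v{c}evi\'c. In fact, the algebra with four atoms of equal measure has infinite Ramsey degree. By the same method, the universal minimal flow of the group of measure preserving homeomorphisms of the Cantor space is not metrizable, and all of its orbits are meagre. This holds for every Bernoulli measure, and for every good measure whose group of values is not divisible.
\end{abstract}

\section{Introduction}

This paper studies what becomes of the dual Ramsey theorem when all parts of a partition are required to have the same size. The dual Ramsey theorem of Graham and Rothschild \cite{GR71} says that for $k\le m$ and $n$ large enough, any colouring of the partitions of an $n$-element set into $k$ parts with a given number of colours is constant on the coarsenings of some partition into $m$ parts. Through the correspondence of Kechris, Pestov and Todor\v{c}evi\'c \cite{KPT05}, it accounts for the theorem of Glasner and Weiss \cite{GW03} that the homeomorphism group of the Cantor space has a metrizable universal minimal flow.

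Kechris, Soki\'c and Todor\v{c}evi\'c \cite{KST17} set out to develop the analogous theory for the Cantor space $2^{\bbN}$ with its usual measure. They asked whether the class of naturally ordered finite homogeneous measure algebras with dyadic values has the Ramsey property. They showed that a positive answer would identify the universal minimal flow of the group of measure preserving homeomorphisms of $2^{\bbN}$, and related the question to the extreme amenability of the automorphism group of a standard probability space \cite{GP02}.

To state the question combinatorially, write $\Eq(n,k)$ for the set of partitions of $[n]=\{1,\dots,n\}$ into $k$ parts of equal size. Let $k\le m$ be powers of two and let $r\geq 1$. Is there a power of two $n$ such that for every colouring of $\Eq(n,k)$ with $r$ colours, some $Q\in\Eq(n,m)$ has all of its coarsenings in $\Eq(n,k)$ of the same colour? Our first result shows that there need not be.

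\begin{theoremA}\label{thm:A}
Let $p$ be a prime, let $k>p$ and let $t\ge1$. There exist integers $e$ and $m_0$ with the following property. If $m\ge m_0$ is a multiple of $k$, and $n$ is a multiple of $m$ such that $n/m$ is prime to $p$, then $\Eq(n,k)$ has a colouring with $p^e$ colours which takes more than $t$ values on the coarsenings of every $Q\in\Eq(n,m)$. For $t=1$ one can take $e=1$ and $m_0=kp$.
\end{theoremA}

Taking $p=3$, the answer is negative for $k=4$, $m=16$ and three colours. The colouring is explicit: list the parts as $A_1,\dots,A_4$ in the order of their least elements, and count the triples $x<y<z$ in $A_1\times A_2\times A_3$ modulo $3$. Counting the same triples modulo higher powers of $3$ shows that the statement cannot be repaired by allowing a bounded number of colours to survive.

Our second result concerns the dynamical problem behind the question. For a Borel probability measure $\mu$ on a Cantor space $X$, let $\Homeo(X,\mu)$ be the Polish group of homeomorphisms preserving $\mu$, and let $S(\mu)\subseteq\bbR$ be the group generated by the measures of the clopen sets. The definition of a good measure, due to Akin \cite{Aki05}, is recalled in Section~\ref{ssec:measures}.

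\begin{theoremA}\label{thm:B}
Let $\mu$ be a Bernoulli measure, or a good measure for which $S(\mu)$ is not divisible. Then every orbit in the universal minimal flow of $\Homeo(X,\mu)$ is meagre. In particular, this flow is not metrizable.
\end{theoremA}

This is a special case of Theorem~\ref{thm:general}, which applies to any closed, full and topologically transitive group of homeomorphisms preserving a fully supported measure with values in $\bbZ/p$.

There is also an unrestricted form of the question, in which $k$ is any divisor of $m$ and $n$ may be any multiple of $m$. It corresponds to measure algebras with arbitrary rational values. We do not decide this form, although Theorem~\ref{thm:A} restricts the possible values of $n$ (see Remark~\ref{rem:rational}). A positive answer to it was announced in the preprint \cite{Mij19}, with the dyadic statement listed as a consequence. By Theorem~\ref{thm:A}, the dyadic statement is false.

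The proofs are elementary, and several ingredients are familiar from other settings. Our colourings count subwords modulo a prime power, as in Eilenberg's description of the languages recognized by $p$-groups \cite{Eil76}. Counting colourings have also been used to bound block sizes from below in the related block sets conjecture \cite{ILW24}. The summation over $2p-1$ blocks in Lemma~\ref{lem:exchange} is modelled on a standard proof of the Erd\H{o}s--Ginzburg--Ziv theorem (see \cite{AD93}), and the use of Ramsey's theorem to make a polynomial of low degree symmetric is known from circuit complexity (see \cite{BBR94}). The conclusion of Theorem~\ref{thm:B} was obtained for the automorphism groups of certain Hrushovski constructions, by a different method, by Evans, Hubi\v{c}ka and Ne\v{s}et\v{r}il \cite{EHN19}.

\paragraph{Overview of the paper.}
Section~\ref{sec:powers} introduces ordered powers of a measure with values in $\bbZ/p$ and contains the counting arguments on which both theorems rest. We apply these to equipartitions in Section~\ref{sec:equi}, where Theorem~\ref{thm:A} is proved. In Section~\ref{sec:flows} we assemble all ordered powers of an invariant measure into a flow, and use it to prove Theorem~\ref{thm:B}.

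\section{Ordered powers of measures}\label{sec:powers}

In this section we isolate two properties of the function that counts increasing $p$-tuples. We show that any function with these properties can be changed modulo $p$ by exchanging a few blocks, and we then study the effect of performing many such exchanges at once. Throughout, $p$ is a prime and $\bbZ_p$ is the ring of $p$-adic integers.

\subsection{Definition and the exchange lemma}

Let $\cB$ be a Boolean algebra of subsets of a set $X$. A \emph{$\bbZ/p$-valued measure} on $\cB$ is a function $\phi\colon\cB\to\bbZ/p$ such that $\phi(U\cup V)=\phi(U)+\phi(V)$ for disjoint $U$ and $V$. We write $\cB^{(p)}$ for the set of $p$-tuples of pairwise disjoint members of $\cB$.

\begin{definition}\label{def:power}
An \emph{ordered power} of $\phi$ is a function $c\colon\cB^{(p)}\to\bbZ_p$ such that for every $(U_1,\dots,U_p)\in\cB^{(p)}$,
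\begin{enumerate}[(a)]
\item if $U_i$ is the disjoint union of $V,W\in\cB$, then
\[c(U_1,\dots,U_i,\dots,U_p)=c(U_1,\dots,V,\dots,U_p)+c(U_1,\dots,W,\dots,U_p);\]
\item summing over all permutations $\sigma$ of $[p]$, one has
\[\sum_\sigma c(U_{\sigma(1)},\dots,U_{\sigma(p)})\equiv\phi(U_1)\cdots\phi(U_p)\pmod p.\]
\end{enumerate}
\end{definition}

\begin{example}\label{ex:finite}
Suppose that $\cB$ is finite. Choose a linear order on its atoms, and for each atom $x$ an integer $w(x)$ congruent to $\phi(x)$. Set
\[c(U_1,\dots,U_p)=\sum w(x_1)\cdots w(x_p),\]
where the sum ranges over the atoms $x_1<\dots<x_p$ with $x_i\subseteq U_i$. Condition (a) is clear. Condition (b) holds because atoms chosen from pairwise disjoint sets are distinct, and so have exactly one increasing arrangement.
\end{example}

\begin{lemma}[Exchange lemma]\label{lem:exchange}
Let $c$ be an ordered power of $\phi$. Let $C_1,\dots,C_p$ and $D_1,\dots,D_{2p-1}$ be pairwise disjoint members of $\cB$, and suppose that $\phi$ takes the same nonzero value $s$ on all the $D_j$. Then the residue
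\[c(C_1\cup D_{\iota(1)},\dots,C_p\cup D_{\iota(p)})\bmod p\]
is not the same for all injections $\iota\colon[p]\to[2p-1]$.
\end{lemma}

\begin{proof}
Denote the displayed residue by $f(\iota)$. By additivity, $f=\sum_{I\subseteq[p]}f_I$, where $f_I(\iota)$ is the residue of $c$ at the tuple whose $i$-th entry is $D_{\iota(i)}$ for $i\in I$ and $C_i$ for $i\notin I$.

The value $f_I(\iota)$ depends only on the restriction of $\iota$ to $I$. If $|I|=h<p$, then an injection defined on $I$ has
\[(2p-1-h)(2p-2-h)\cdots p\]
extensions to $[p]$. This number is divisible by $p$, so $\sum_\iota f_I(\iota)=0$. For $I=[p]$, we group the injections according to their image and apply condition (b). This gives
\[\sum_\iota f(\iota)=\sum_\iota f_{[p]}(\iota)=\binom{2p-1}{p}s^p.\]
The right-hand side is nonzero in $\bbZ/p$, since $\binom{2p-1}{p}=\prod_{i=1}^{p-1}\frac{p+i}{i}\equiv1$. On the other hand, the number of injections is divisible by $p$ (this is the case $h=0$ above), so a constant function would have sum zero.
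\end{proof}

\subsection{Set functions of bounded degree}

Let $F$ be a function from the subsets of $[L]$ to an abelian group. We say that $F$ has \emph{degree at most $p$} if it is a sum of functions each of which depends only on the intersection of its argument with some fixed set of at most $p$ elements. Applying M\"obius inversion to each summand, we can then write
\begin{equation}\label{eq:expansion}
F(J)=\sum_{I\subseteq J,\ |I|\le p}a_I
\end{equation}
with coefficients $a_I$ independent of $J$. In particular $a_\varnothing=F(\varnothing)$ and $a_{\{j\}}=F(\{j\})-F(\varnothing)$. Such functions arise when a tuple is modified independently in several disjoint regions.

\begin{lemma}\label{lem:degree}
Let $c$ be an ordered power of $\phi$ and let $E_1,\dots,E_L\in\cB$ be pairwise disjoint, with complement $E_0=X\setminus(E_1\cup\dots\cup E_L)$. Suppose that a tuple $U^J\in\cB^{(p)}$ is given for each $J\subseteq[L]$, in such a way that $U_i^J\cap E_0$ is independent of $J$, and that $U_i^J\cap E_j$ depends only on whether $j\in J$ for $j\ge1$. Then $J\mapsto c(U^J)$ has degree at most $p$.
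\end{lemma}

\begin{proof}
By additivity,
\[c(U^J)=\sum_{0\le j_1,\dots,j_p\le L}c(U^J_1\cap E_{j_1},\dots,U^J_p\cap E_{j_p}),\]
and each term depends only on $J\cap\{j_1,\dots,j_p\}$.
\end{proof}

\begin{lemma}\label{lem:symmetric}
For all $u,e\ge1$ and $K\ge p$ there exists an $L$ with the following property. Given $u$ functions of degree at most $p$ from the subsets of $[L]$ to $\bbZ_p$, there is a set $H\subseteq[L]$ of size $K$ such that each of these functions $F$ satisfies
\[F(J)\equiv\sum_{h=0}^p a_h\binom{|J|}{h}\pmod{p^e}\qquad\text{for all }J\subseteq H,\]
for suitable integers $a_0,\dots,a_p$ depending on $F$.
\end{lemma}

\begin{proof}
Colour each set $I\subseteq[L]$ with $1\le|I|\le p$ by the residues modulo $p^e$ of its $u$ coefficients in the expansions \eqref{eq:expansion}. If $L$ is large enough, then Ramsey's theorem, applied once for each size, gives a set $H$ of size $K$ on whose subsets the colour depends only on $|I|$.
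\end{proof}

Note that in this lemma $a_1\equiv F(\{j\})-F(\varnothing)\pmod{p^e}$ for every $j\in H$. When this coefficient is a unit, the resulting polynomial takes many values.

\begin{lemma}\label{lem:values}
Let $P(x)=\sum_{h=0}^p a_h\binom xh$, where the $a_h$ are integers and $a_1$ is prime to $p$. Suppose that $p^e$ does not divide $(K!)^p$. Then $P$ takes each residue modulo $p^e$ at most $p$ times on $\{0,1,\dots,K\}$.
\end{lemma}

\begin{proof}
Suppose that $P(l_i)\equiv v\pmod{p^e}$ for an integer $v$ and distinct $l_0,\dots,l_p$ in $\{0,\dots,K\}$. Lagrange interpolation gives
\[P(x)-v=\sum_{i=0}^p\bigl(P(l_i)-v\bigr)\prod_{j\ne i}\frac{x-l_j}{l_i-l_j}.\]
Each $l_i-l_j$ divides $K!$, so $(K!)^p(P(x)-v)$ is divisible by $p^e$ for every integer $x$. Subtracting the cases $x=1$ and $x=0$, we find that $p^e$ divides $(K!)^pa_1$, contrary to our assumptions.
\end{proof}

\section{Equipartitions}\label{sec:equi}

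We first explain how the question about measure algebras translates into the one about equipartitions, and then prove Theorem~\ref{thm:A}.

\subsection{Preliminaries on measure algebras}

\paragraph{Ramsey degrees.}
Let $\mathcal K$ be a class of finite structures. A \emph{copy} of $\mathbf A$ in $\mathbf C$ is a substructure of $\mathbf C$ isomorphic to $\mathbf A$. A structure $\mathbf A\in\mathcal K$ has \emph{Ramsey degree at most $t$} if for all $\mathbf B\in\mathcal K$ and $r\ge1$ there is a $\mathbf C\in\mathcal K$ such that for every colouring of the copies of $\mathbf A$ in $\mathbf C$ with $r$ colours, at most $t$ colours occur inside some copy of $\mathbf B$. If there is no such $t$, then the Ramsey degree is \emph{infinite}. The class has the \emph{Ramsey property} if one can take $t=1$ for every $\mathbf A$.

\paragraph{Homogeneous dyadic algebras.}
A \emph{finite measure algebra} is a finite Boolean algebra with a strictly positive probability measure. It is \emph{homogeneous} if all atoms have the same measure, and \emph{dyadic} if the measure takes values in $\bbZ[1/2]$. A homogeneous algebra is therefore dyadic exactly when its number of atoms is a power of two. A \emph{natural order} on a finite Boolean algebra is the antilexicographic order induced by a linear order on its atoms. Natural orders restrict to natural orders on subalgebras, and up to isomorphism there is a unique naturally ordered homogeneous measure algebra $\mathbf H_n$ with $n$ atoms.

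A subalgebra of $\mathbf H_n$ is determined by a partition of the atoms. Thus the copies of $\mathbf H_k$ in $\mathbf H_n$ correspond to the elements of $\Eq(n,k)$, and inclusion of subalgebras corresponds to coarsening of partitions. The Ramsey property for the class of all $\mathbf H_{2^a}$ is precisely the statement asked for in the introduction.

\subsection{Counting increasing tuples}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Put $K=pt$ and choose $e$ such that $p^e$ does not divide $(K!)^p$. Let $L$ be given by Lemma~\ref{lem:symmetric} for these values and $u=1$, and put
\[m_0=k\bigl(1+(p-1)L\bigr).\]
Let $m$ and $n$ be as in the statement. On the algebra of all subsets of $[n]$, consider the measure $\phi(U)=|U|\bmod p$. By Example~\ref{ex:finite}, the function
\[c(U_1,\dots,U_p)=\#\{(x_1,\dots,x_p)\in U_1\times\dots\times U_p : x_1<\dots<x_p\}\]
is an ordered power of $\phi$. To colour an element of $\Eq(n,k)$, list its parts as $A_1,\dots,A_k$ in the order of their least elements, and take the residue of $c(A_1,\dots,A_p)$ modulo $p^e$.

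Let $Q\in\Eq(n,m)$. We call its parts \emph{blocks}, and list them as $Q_1,\dots,Q_m$ in the order of their least elements. Since $n/m$ is prime to $p$, the measure $\phi$ takes the same nonzero value on all blocks. Choose a coarsening $A_1,\dots,A_k$ of $Q$ into parts of equal size with $Q_i\subseteq A_i$ for $i\le k$. We will never move the blocks $Q_1,\dots,Q_k$, so all coarsenings constructed below are again listed in the order of their least elements.

Each $A_i$ contains at least $(p-1)L$ blocks other than $Q_i$. Since $k>p$, we can choose among these $L$ disjoint families of $2p-1$ blocks, each consisting of one block from each of $A_1,\dots,A_p$ and of $p-1$ blocks from $A_k$. By a \emph{redistribution} of such a family we mean any reassignment of its blocks which again gives one block to each of the first $p$ parts and $p-1$ blocks to the last part. This leaves the sizes of the parts unchanged.

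Apply Lemma~\ref{lem:exchange} to the blocks of the $j$-th family, with $C_i$ the part of $A_i$ lying outside this family. It shows that some redistribution of the $j$-th family, performed on its own, changes $c(A_1,\dots,A_p)$ modulo $p$. Fix such a redistribution for each $j$. For $J\subseteq[L]$, let $A^J_1,\dots,A^J_k$ be the coarsening of $Q$ obtained by performing the chosen redistributions for all $j\in J$, and set
\[F(J)=c(A_1^J,\dots,A_p^J).\]
Then $F(\{j\})\not\equiv F(\varnothing)\pmod p$ for every $j$. Moreover, $F$ has degree at most $p$ by Lemma~\ref{lem:degree}, where $E_j$ is the union of the $j$-th family.

By Lemma~\ref{lem:symmetric}, there is a set $H$ of size $K$ such that $F(J)\equiv P(|J|)$ modulo $p^e$ for all $J\subseteq H$, with $P$ as in Lemma~\ref{lem:values}. That lemma shows that $P$ takes at least $(K+1)/p>t$ different residues on $\{0,\dots,K\}$. Each of these is the colour of a coarsening of $Q$.

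For $t=1$ a single family suffices, since one redistribution already changes the colour modulo $p$. Such a family exists as soon as $m/k\ge p$, which proves the last statement.
\end{proof}

\begin{corollary}
In the class of naturally ordered finite homogeneous dyadic measure algebras, every algebra with at least four atoms has infinite Ramsey degree. In particular, this class does not have the Ramsey property.
\end{corollary}

\begin{proof}
Let $k\ge4$ be a power of two and let $t\ge1$. Apply Theorem~\ref{thm:A} with $p=3$, and let $m\geq\max(k,m_0)$ be a power of two. If $\mathbf H_n$ is dyadic and contains a copy of $\mathbf H_m$, then $n/m$ is a power of two and hence prime to $3$. So $\mathbf B=\mathbf H_m$ and $r=3^e$ show that $\mathbf H_k$ does not have Ramsey degree at most $t$.
\end{proof}

\begin{remark}\label{rem:rational}
For the unrestricted form of the question, Theorem~\ref{thm:A} gives a necessary condition. If $n$ has the required property for $k$, $m$ and $r$ colours, then $n/m$ is divisible by every prime $p$ with $p<k$, $p\le r$ and $p\le m/k$. Our argument says nothing about $k=2$, even in the dyadic case.
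\end{remark}

\section{Universal minimal flows}\label{sec:flows}

We now turn to the Cantor space. The ordered powers of an invariant measure form a compact space on which the group acts, and the lemmas of Section~\ref{sec:powers} will show that evaluation at a fixed tuple is nowhere locally constant on any subflow.

\subsection{Preliminaries on flows}

\paragraph{Flows.}
A \emph{flow} of a topological group $G$ is a nonempty compact Hausdorff space with a continuous action of $G$. It is \emph{minimal} if all orbits are dense. The \emph{universal minimal flow} $M(G)$ is a minimal flow which admits a continuous equivariant map to every flow, and it is unique up to isomorphism. We will use the following result, proved by Zucker for closed subgroups of the infinite symmetric group and by Ben Yaacov, Melleray and Tsankov in general.

\begin{theorem}[\cite{Zuc16,BMT17}]\label{thm:generic}
If $G$ is a Polish group and $M(G)$ is metrizable, then $M(G)$ has a comeagre orbit.
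\end{theorem}

\paragraph{Full groups.}
From now on $X$ is a Cantor space and $\cB$ is its countable algebra of clopen sets. The group $\Homeo(X)$ is Polish, and the pointwise stabilizers of the finite subsets of $\cB$ form a basis of neighbourhoods of the identity. A subgroup $G$ is called \emph{full} if it contains every homeomorphism which agrees with some element of $G$ on each member of a finite clopen partition of $X$. A $\bbZ/p$-valued measure $\phi$ on $\cB$ has \emph{full support} if every nonempty open set contains a clopen set $D$ with $\phi(D)\ne0$.

\subsection{The flow of ordered powers}

\begin{theorem}\label{thm:general}
Let $G$ be a closed full subgroup of $\Homeo(X)$ which has a dense orbit in $X$ and preserves a $\bbZ/p$-valued measure $\phi$ of full support. Then every orbit in $M(G)$ is meagre, and $M(G)$ is not metrizable.
\end{theorem}

Fix $G$ and $\phi$ as in the theorem. Let $Y$ be the set of ordered powers of $\phi$, with the topology of pointwise convergence and the action
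\[(g\cdot c)(U_1,\dots,U_p)=c(g^{-1}U_1,\dots,g^{-1}U_p).\]

\begin{lemma}
The space $Y$ is a flow of $G$.
\end{lemma}

\begin{proof}
Each instance of the conditions in Definition~\ref{def:power} defines a closed subset of the compact space of all functions $\cB^{(p)}\to\bbZ_p$. Finitely many instances involve only a finite subalgebra of $\cB$, and can be satisfied simultaneously by Example~\ref{ex:finite}. Hence $Y$ is compact and nonempty. It is invariant because $\phi$ is, and the action is continuous because the stabilizer of each element of $\cB^{(p)}$ is open.
\end{proof}

Fix a partition of $X$ into nonempty clopen sets $A_0,A_1,\dots,A_p$, and write $A=(A_1,\dots,A_p)$.

\begin{lemma}\label{lem:moves}
For every $c\in Y$ and $L\ge1$, there exist pairwise disjoint clopen sets $E_1,\dots,E_L$ and elements $g_1,\dots,g_L\in G$ such that $g_j$ is the identity outside $E_j$ and $c(g_jA)\not\equiv c(A)\pmod p$.
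\end{lemma}

\begin{proof}
Let $x\in X$ have a dense orbit. As $X$ has no isolated points, this orbit meets each $A_i$ in an infinite set. We can therefore choose elements $h_{j,a}\in G$, for $j\in[L]$ and $a\in[2p-1]$, such that the points $h_{j,a}x$ are distinct, and such that $h_{j,a}x$ lies in $A_a$ if $a\le p$ and in $A_0$ if $a>p$. For a sufficiently small neighbourhood $V$ of $x$, the sets $h_{j,a}V$ are pairwise disjoint and lie in the same parts as these points. Choose a clopen set $D\subseteq V$ with $\phi(D)\ne0$, and put
\[D_{j,a}=h_{j,a}D,\qquad E_j=\bigcup_a D_{j,a}.\]
By invariance, $\phi(D_{j,a})=\phi(D)$ for all $j$ and $a$.

Fix $j$. For a permutation $\sigma$ of $[2p-1]$, let $g_\sigma$ be the homeomorphism which equals $h_{j,\sigma(a)}h_{j,a}^{-1}$ on $D_{j,a}$ and is the identity outside $E_j$. It belongs to $G$ because $G$ is full, and
\[g_\sigma A_i=(A_i\setminus E_j)\cup D_{j,\sigma(i)}\qquad\text{for }1\le i\le p.\]
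Every injection $[p]\to[2p-1]$ extends to a permutation. By Lemma~\ref{lem:exchange}, some $\sigma$ therefore satisfies $c(g_\sigma A)\not\equiv c(A)\pmod p$, and we take $g_j=g_\sigma$.
\end{proof}

The next proposition says that the value at $A$ can be changed by an arbitrarily small displacement within an orbit.

\begin{proposition}\label{prop:perturb}
Every neighbourhood of a point $c\in Y$ contains a point $c'\in G\cdot c$ with $c'(A)\ne c(A)$.
\end{proposition}

\begin{proof}
Let $T\subseteq\cB^{(p)}$ be a finite set containing $A$, and let $N\ge1$. It suffices to find a $g\in G$ such that
\[c(gU)\equiv c(U)\pmod{p^N}\ \text{ for all }U\in T,\qquad\text{and}\qquad c(gA)\ne c(A),\]
since we can then take $c'=g^{-1}\cdot c$.

Put $q=p!\,p^N$ and $K=pq$, and choose $e\ge N$ such that $p^e$ does not divide $(K!)^p$. Let $L$ be given by Lemma~\ref{lem:symmetric} for these values and $u=|T|$, and take $E_j$ and $g_j$ as in Lemma~\ref{lem:moves}. The $g_j$ commute, and we write $g_J=\prod_{j\in J}g_j$ for $J\subseteq[L]$. For any clopen set $V$, the intersection $g_JV\cap E_j$ is $g_j(V\cap E_j)$ if $j\in J$ and $V\cap E_j$ otherwise, while $g_JV$ agrees with $V$ outside the $E_j$. Lemma~\ref{lem:degree} thus shows that $J\mapsto c(g_JU)$ has degree at most $p$ for each $U\in T$.

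We obtain a set $H\subseteq[L]$ of size $K$ and polynomials $P_U(x)=\sum_{h=0}^pa_{U,h}\binom xh$, with integers $a_{U,h}$, such that
\[c(g_JU)\equiv P_U(|J|)\pmod{p^e}\qquad\text{for all }U\in T\text{ and }J\subseteq H.\]
By the choice of the $g_j$, the coefficient $a_{A,1}$ is prime to $p$. By Lemma~\ref{lem:values}, the polynomial $P_A$ is not constant modulo $p^e$ on the $p+1$ points $0,q,2q,\dots,pq$. Hence there is a set $J\subseteq H$, whose size $l$ is a multiple of $q$, for which $c(g_JA)\ne c(A)$.

For $1\le h\le p$, the number $l/h!$ is a multiple of $p^N$, and hence so is
\[\binom lh=\frac{l}{h!}\,(l-1)\cdots(l-h+1).\]
It follows that $P_U(l)\equiv P_U(0)\pmod{p^N}$ for all $U\in T$. So $g=g_J$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\pi\colon M(G)\to Y$ be a continuous equivariant map, with image $Y'$. Define a continuous function $f\colon M(G)\to\bbZ_p$ by $f(z)=\pi(z)(A)$.

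We claim that $f$ is not constant on any nonempty open set $O\subseteq M(G)$. Choose a closed set $C\subseteq O$ with nonempty interior. By minimality and compactness, finitely many translates of $C$ cover $M(G)$. Then finitely many translates of the closed set $\pi(C)$ cover $Y'$, so $\pi(C)$ has nonempty interior in $Y'$. Since $Y'$ is invariant, Proposition~\ref{prop:perturb} shows that this interior contains two points with different values at $A$. This proves the claim.

The fibres of $f$ are therefore closed and nowhere dense. For $z\in M(G)$ we have $f(gz)=\pi(z)(g^{-1}A)$, and $\cB^{(p)}$ is countable. So the orbit of $z$ is contained in countably many fibres of $f$, and is meagre. Finally, a compact Hausdorff space is a Baire space, so no orbit is comeagre. By Theorem~\ref{thm:generic}, the flow $M(G)$ is not metrizable.
\end{proof}

\subsection{Measure preserving homeomorphisms}\label{ssec:measures}

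By a \emph{Bernoulli measure} we mean a product measure on $\Sigma^{\bbN}$, where $\Sigma$ is a finite alphabet with at least two letters and each letter $a$ has a fixed probability $r_a>0$. A non-atomic Borel probability measure $\mu$ on $X$ which is positive on nonempty open sets is called \emph{good} if, for all clopen sets $U$ and $V$ with $\mu(U)<\mu(V)$, there is a clopen set $W\subseteq V$ with $\mu(W)=\mu(U)$. We will use the fact that for a good measure, any two clopen sets of equal measure are related by an element of $\Homeo(X,\mu)$; see \cite{Aki05}.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For any $\mu$, the group $G=\Homeo(X,\mu)$ is closed and full. Any homomorphism $\theta\colon S(\mu)\to\bbZ/p$ gives a $G$-invariant measure $\phi=\theta\circ\mu$ on $\cB$. By Theorem~\ref{thm:general}, it remains to find a dense orbit, and to choose $p$ and $\theta$ so that $\phi$ has full support.

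Suppose first that $\mu$ is a Bernoulli measure. A sequence in which every letter occurs infinitely often has a dense orbit under the finite permutations of the coordinates, and these belong to $G$. Let $R\subseteq\bbR$ be the ring generated by the numbers $r_a$ and their inverses, so that $S(\mu)\subseteq R$. Let $\rho\colon R\to\mathbb F$ be the quotient by a maximal ideal. A field which is finitely generated as a ring is finite, so $\mathbb F$ is a finite field, say of characteristic $p$. Choose an additive map $\lambda\colon\mathbb F\to\bbZ/p$ with $\lambda(1)=1$, and let $\theta$ be the restriction of $\lambda\circ\rho$.

Every finite word can be extended to a word in which the number of occurrences of each letter is a multiple of $|\mathbb F|-1$. Since all $\rho(r_a)$ are nonzero, the cylinder $D$ of the extended word satisfies $\rho(\mu(D))=1$, and hence $\phi(D)=1$. Thus $\phi$ has full support.

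Now suppose that $\mu$ is good and that $S(\mu)$ is not divisible. Any two nonempty open sets contain nonempty clopen sets of equal measure, so some translate of the first meets the second. By the Baire category theorem, $G$ has a dense orbit. Choose a prime $p$ with $pS(\mu)\ne S(\mu)$ and a nonzero homomorphism $\theta\colon S(\mu)\to\bbZ/p$. Then $\phi(U)\ne0$ for some clopen set $U$. Let $V$ be any nonempty clopen set. As $\mu$ is non-atomic, we can partition $U$ into finitely many clopen sets of measure less than $\mu(V)$, and one of these, say $U'$, satisfies $\phi(U')\neq0$. Since $\mu$ is good, $V$ contains a clopen set $D$ with $\mu(D)=\mu(U')$, and then $\phi(D)\ne0$. Thus $\phi$ has full support in this case as well.
\end{proof}

\begin{remark}
Theorem~\ref{thm:general} also applies to groups with no invariant probability measure. Let $X=\{0,\dots,p\}^{\bbN}$, let $\phi$ be the $\bbZ/p$-valued measure which gives every cylinder the value $1$, and let $G$ be the group of all homeomorphisms preserving $\phi$. This group is closed and full, and it acts minimally.

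Every nonempty clopen set $U$ is a disjoint union of cylinders, whose number is congruent to $\phi(U)$ and can be increased by $p$ by subdividing one of them. Consequently, two partitions of $X$ into nonempty clopen sets with the same list of $\phi$-values are related by a map which replaces prefixes, and such a map lies in $G$. So $G$ has finitely many orbits on $\cB^d$ for each $d$. It is therefore the automorphism group of an $\omega$-categorical structure, and all orbits in its universal minimal flow are meagre. The first groups with these two properties were constructed in \cite{EHN19}.
\end{remark}

\end{document}
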